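\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.12in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\Sigma}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}

\title[Sets represented by partitions]{Sets represented by the partitions of an integer:\\ an inverse theorem and an asymptotic formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P82; Secondary 11B13, 11B30, 11P70}
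\keywords{Partitions, subset sums, inverse additive problems, Roth's theorem, containers}

\begin{document}

\begin{abstract}
A partition represents the set of its subsums. Let $\hat p(n)$ be the number of different sets represented by the $p(n)$ partitions of $n$, and let $\hat q(n)$ be the corresponding number for the $q(n)$ partitions into distinct parts. Work of Nicolas and S\'ark\"ozy, of Del\'eglise, Erd\H{o}s and Nicolas, and of Aval places $\hat p(n)$ between $p(n)^{0.361}$ and $p(n)^{0.768}$. We prove that
\[
 \hat p(n)\sim C_p\,e^{c\sqrt n},\qquad \hat q(n)\sim C_q\,e^{c\sqrt n},\qquad c=0.9261\ldots,
\]
and we give formulas for $c$, $C_p$ and $C_q$. In particular the true exponent for $\hat p(n)$ is $0.3610\ldots$. The proof rests on an inverse theorem: a shortest partition of $n$ with given subsums is, apart from $o(\sqrt n)$ parts, the minimal generating set of a semigroup. This is obtained from the good-core method, based on Roth's theorem, that Matijasevick used for sets with a forbidden subset sum.
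\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The problem}
A \emph{partition} $\lambda$ is a finite multiset of positive integers, called its parts. We write $\sigma(\lambda)$ for the sum of the parts, and we say that $\lambda$ \emph{represents} the set
\[
 \Sig(\lambda)=\{\sigma(T):\ T\text{ a sub-multiset of }\lambda\},
\]
which contains $0$. For real $a,b$, the symbol $[a,b]$ denotes the set of integers $x$ with $a\le x\le b$. Put
\[
 \hat p(n)=\#\{\Sig(\lambda):\sigma(\lambda)=n\},\qquad
 \hat q(n)=\#\{\Sig(\lambda):\sigma(\lambda)=n,\ \lambda\text{ has distinct parts}\}.
\]
Thus $\hat p(n)$ also counts the possible sets of sizes of invariant subsets of a permutation of $n$ points.

The problem of estimating these functions was studied by Nicolas and S\'ark\"ozy~\cite{NS97} and by Del\'eglise, Erd\H{o}s and Nicolas~\cite{DEN99}. Their results, with the upper bounds as improved by Aval~\cite{Av99}, give
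\begin{equation}\label{eq:known}
 p(n)^{0.361}\le\hat p(n)\le p(n)^{0.768},\qquad q(n)^{0.51}\le\hat q(n)\le q(n)^{0.955}
\end{equation}
for large $n$. We know of no later improvement.

Lower bounds are easy to explain. If the least part of $\lambda$ is $m$, then the elements of $\Sig(\lambda)$ in $[m,2m-1]$ are exactly the parts in that interval. So different subsets of $[m,2m-1]$ represent different sets. For an upper bound one has to show that the remaining parts, and all multiplicities, carry almost no information. We do this precisely enough to obtain asymptotic formulas.

\subsection{Results}
Let
\[
 W(t)=\log(1+e^{-t}),\qquad \phi(t)=\int_t^{2t}W(s)\,ds\qquad(t\ge0).
\]
Let $y=0.45339\ldots$ be the real root of $y^3+2y=1$, and put $u=1+y^2$, so that $u^2=1+y$. The derivative $\phi'(t)=2W(2t)-W(t)$ has the sign of $e^{-3t}+2e^{-t}-1$. Hence $\phi$ increases up to $\mu=-\log y=0.7909\ldots$ and decreases afterwards. Put
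\[
 I=\phi(\mu)=0.21443\ldots,\qquad \gamma=-\phi''(\mu)=\frac{4y^2}{1+y^2}-\frac y{1+y}=0.3701\ldots .
\]
A \emph{hole} of a set $B$ of nonnegative integers is a nonnegative integer that is not the sum of two different elements of $B$. Let $\bB$ be the random set that contains each nonnegative integer independently with probability $y/(1+y)$. Let $h_1$ be the number of its holes of the form $2b$ with $b\in\bB$, and let $h_2$ be the number of its other holes.

\begin{theorem}[Asymptotic formulas]\label{thm:main}
Let $c=2\sqrt I=0.9261\ldots$. As $n\to\infty$,
\[
 \hat p(n)\sim C_p\,e^{c\sqrt n}\qquad\text{and}\qquad\hat q(n)\sim C_q\,e^{c\sqrt n},
\]
where the constants
\[
 C_p=(y-\log u)\sqrt{\frac u{2I\gamma}}\ \E\bigl[\one_{0\in\bB}\,(1+y)^{h_1}u^{h_2}\bigr],\qquad
 C_q=y^2\sqrt{\frac u{2I\gamma}}\ \E\bigl[\one_{0\in\bB}\,u^{h_1+h_2}\bigr]
\]
are positive and finite.
\end{theorem}

Since $\log p(n)\sim\pi\sqrt{2n/3}$ and $\log q(n)\sim\pi\sqrt{n/3}$, it follows that
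\[
 \frac{\log\hat p(n)}{\log p(n)}\to\frac{\sqrt{6I}}\pi=0.3610\ldots,\qquad
 \frac{\log\hat q(n)}{\log q(n)}\to\frac{\sqrt{12I}}\pi=0.5106\ldots .
\]

Two partitions are \emph{equivalent} if they represent the same set. A partition is \emph{reduced} if no equivalent partition has fewer parts. A set $P$ of positive integers is \emph{irredundant} if none of its elements is a sum of two or more elements of $P$, repetitions being allowed. The upper bounds come from the following structural result.

\begin{theorem}[Inverse theorem]\label{thm:inverse}
Let $\eps>0$ and let $n$ be large in terms of $\eps$. Then every reduced partition of $n$ consists of an irredundant set and at most $\eps\sqrt n$ further parts.
\end{theorem}

The least number of parts needed to represent a given set was also considered in~\cite{DEN99}. Theorem~\ref{thm:inverse} determines its maximum asymptotically.

\begin{corollary}[Shortest representatives]\label{cor:short}
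The largest number of parts of a reduced partition of $n$ is $(1+o(1))\sqrt{2n/3}$.
\end{corollary}

The proof of Theorem~\ref{thm:main} also describes almost all represented sets.

\begin{corollary}[Typical sets]\label{cor:typical}
There is an absolute constant $\delta>0$ with the following property. Fix $k\ge1$ and $\eps>0$. Among the sets represented by partitions of $n$, all but a proportion $O(e^{-\delta k})+o(1)$ contain $[2m+k,\,n-2m-k]$, where $m$ is their least positive element, and satisfy $|m/\sqrt n-\mu/\sqrt I|\le\eps$.
\end{corollary}

\subsection{Relation to previous work}
Erd\H{o}s and Szalay~\cite{ES83} showed that almost all partitions of $n$ represent the whole of $[0,n]$. The partitions missing a prescribed subsum were counted by Dixmier~\cite{Di88} and by Erd\H{o}s, Nicolas and S\'ark\"ozy~\cite{ENS89}, and Aval's bounds in~\eqref{eq:known} use estimates of that kind. Our route is different: we choose a shortest partition for each represented set and determine its structure.

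The main tool is taken from Matijasevick's work~\cite{Ma26} on large subsets of $[1,M]$ that avoid one subset sum of size comparable to $M$. It goes back to Alon~\cite[Proposition~2.5]{Al87}. By Roth's theorem, almost every element of a dense set is the midpoint of many progressions in the set. These elements form a \emph{good core}, and a short sum of core elements with repetitions can be rewritten without repetitions. Lemma~\ref{lem:distinct} is a multiset version of the distinctification lemma of~\cite{Ma26}, and Step~1 of Lemma~\ref{lem:initial} follows the proof of the inverse theorem there. The new use of the core is to show that two parts can be merged without changing any subsum.

For the enumeration we use the container algorithm of Kleitman and Winston~\cite{KW82}. The general plan is to find the rough structure first and then to sum a convergent series of boundary effects. It is modelled on the enumeration of sum-free sets~\cite{CE90,Gr04,Sa03}, and a similar series occurs for numerical semigroups~\cite{Zh13}. Lemma~\ref{lem:holes} is close in spirit to the estimates of Green and Morris~\cite{GM16} for the sums missed by a random set. Apart from standard facts, our proofs rely only on Roth's theorem and on a bound of Erd\H{o}s and Graham for the Frobenius number.

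\subsection{Organization}
Section~\ref{sec:prelim} contains the tools. Theorem~\ref{thm:inverse} and Corollary~\ref{cor:short} are proved in Section~\ref{sec:inverse}. Section~\ref{sec:regular} shows that all but an exponentially small proportion of the represented sets have a simple shape. Section~\ref{sec:asymp} counts the sets of that shape and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:typical}. Section~\ref{sec:open} poses two problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Unions of partitions are taken with multiplicity. The \emph{support} of a partition is the set of values of its parts. To \emph{merge} two parts is to replace them by their sum; this creates no new subsums. We always assume that $n$ is large in terms of the fixed parameters, and we put
\[
 L=\sqrt{n/I},\qquad\text{so that}\qquad n=IL^2,\qquad c\sqrt n=2IL .
\]
We write $r_3(N)$ for the maximum size of a subset of $[1,N]$ without three-term arithmetic progressions. Roth's theorem~\cite{Ro53} states that $r_3(N)=o(N)$.

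\begin{lemma}[Elementary facts]\label{lem:basic}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $\Sig(\lambda)$ is invariant under $t\mapsto\sigma(\lambda)-t$.
\item Every sub-multiset of a reduced partition is reduced, and no value occurs three times in a reduced partition.
\item For fixed $0<\eps<1/2$, there are at most $e^{O(\eps\log(1/\eps))L}$ partitions with sum at most $n$ and at most $\eps L$ parts.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take complements. For (b), use $\Sig(\lambda\cup\lambda')=\Sig(\lambda)+\Sig(\lambda')$ and the equivalence of $\{a,a,a\}$ and $\{a,2a\}$. For (c), put $j=\lceil\eps L\rceil$, pad the partition with zeros to $j$ terms in increasing order, and add $i$ to the $i$th term. This gives $j$ distinct positive integers with sum at most $n+j^2$. So there are at most $\binom{n+j^2}{j}/j!\le(e^2(n+j^2)/j^2)^j$ possibilities.
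\end{proof}

\subsection{Good cores}
For a finite set $S\subseteq\N$ and $g\in S$, let $\nu_S(g)$ be the number of pairs $\{x,x'\}\subseteq S$ with $x\ne x'$ and $x+x'=2g$. These pairs are disjoint from one another and do not contain $g$.

\begin{lemma}[Distinctification; after \cite{Al87,Ma26}]\label{lem:distinct}
Let $h\ge1$ be an integer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $S\subseteq[1,N]$, then at most $3h\,r_3(N)$ elements $g\in S$ have $\nu_S(g)<h$.
\item Let $\lambda$ be a partition with support $S$, and let $G\subseteq S$ satisfy $\nu_S(g)\ge h$ for all $g\in G$. Let $T$ be a multiset of at most $h$ elements of $S$, in which no value outside $G$ occurs more often than in $\lambda$. Then $\sigma(T)\in\Sig(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C$ be the set of these elements. A nonempty $C'\subseteq C$ contains at most $(h-1)|C'|$ progressions, so one of its elements lies in at most $3(h-1)$ of them. Hence $C$ can be coloured greedily with $3h$ colours so that no progression is monochromatic.

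(b) Suppose that a value $g$ occurs more often in $T$ than in $\lambda$. Then $g\in G$, and $g$ occurs at least twice in $T$. At most $h-2$ terms of $T$ differ from $g$, so some pair counted by $\nu_S(g)$ is disjoint from $T$. Replace two copies of $g$ by this pair. The sum, the number of terms and the hypothesis on $T$ are preserved. The total excess of the multiplicities in $T$ over those in $\lambda$ decreases. After finitely many steps $T$ is a sub-multiset of $\lambda$.
\end{proof}

\subsection{Containers}

\begin{lemma}[Containers; after \cite{KW82}]\label{lem:containers}
Given $\kappa\ge1$ and $\eps>0$, there is an integer $s\ge1$ with the following property. Let $H_1,\dots,H_s$ be graphs on a set $V$ with $|V|\le N$, such that no pair is an edge of more than $\kappa$ of them. Then there is a family $\mathcal C$ of at most $e^{\eps N}$ subsets of $V$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
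\item each $C\in\mathcal C$ is independent in at least one $H_i$;
\item if $P\subseteq V$ is independent in every $H_i$, then $|P\setminus C|\le\eps N$ for some $C\in\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Delta\ge\max\{1,2/\eps\}$ with $(e\Delta)^{1/\Delta}\le e^\eps$, and choose $s\ge\kappa\Delta/\eps$. Order $V$, and let $H$ be the union of the $H_i$. Given $P$ as in (ii), start with $V'=V$ and $T=\emptyset$. While $H[V']$ has a vertex of degree at least $\Delta$, take the first such vertex $v$ and delete it from $V'$. If $v\in P$, also add $v$ to $T$ and delete its neighbours from $V'$.

At the end $|T|\le N/\Delta$ and $P\subseteq T\cup V'$. The run can be reconstructed from $T$, so there are at most $(e\Delta)^{N/\Delta}\le e^{\eps N}$ possible sets $V'$. Each spans at most $\Delta N/2$ edges of $H$, and therefore at most $\kappa\Delta N/(2s)\le\eps N/2$ edges of some $H_i$. For each $V'$ fix such an $i$, and obtain $C$ from $V'$ by deleting the first vertex of each of these edges.
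\end{proof}

\subsection{Weights}
For a finite $U\subseteq\N$ let $Z(U)=\prod_{x\in U}(1+e^{-x/L})$. Let $\mathbf U$ be the random subset of $U$ that contains each $x$ independently with probability $1/(1+e^{x/L})$, and let $Y_U=\sigma(\mathbf U)$. Then $\PP(\mathbf U=Q)=e^{-\sigma(Q)/L}/Z(U)$. Therefore
\begin{equation}\label{eq:exact}
 \#\{Q\subseteq U:\sigma(Q)=t\}=e^{t/L}Z(U)\,\PP(Y_U=t),
\end{equation}
and every family $\mathcal F$ of subsets of $U$ with sums at most $n$ satisfies
\begin{equation}\label{eq:family}
 |\mathcal F|\le e^{IL}Z(U)\,\PP(\mathbf U\in\mathcal F).
\end{equation}

Write $Z_m=Z([m,2m-1])$. The Euler--Maclaurin formula gives, uniformly in $m$,
\begin{equation}\label{eq:Zm}
 \log Z_m=L\phi(m/L)+\tfrac12\bigl(W(m/L)-W(2m/L)\bigr)+O(1/L).
\end{equation}
In particular $\log Z_m\le IL+1$. As $\gamma>0$, there is also an absolute $c_0>0$ such that
\begin{equation}\label{eq:gauss}
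 Z_m\ll e^{IL-c_0(m-\mu L)^2/L}\qquad\text{for } |m-\mu L|\le L/2 .
\end{equation}
If $U=[m,2m-1]$ and $t=m/L\le1$, then the mean and variance of $Y_U$ are Riemann sums for $-L^2\int_t^{2t}sW'(s)\,ds$ and $L^3\int_t^{2t}s^2W''(s)\,ds$. Integration by parts gives
\begin{equation}\label{eq:moments}
\begin{aligned}
 \E Y_U&=L^2\bigl(\phi(t)-t\phi'(t)\bigr)+O(L),\\
 \operatorname{Var}Y_U&=L^3\bigl(2\phi(t)-2t\phi'(t)+t^2\phi''(t)\bigr)+O(L^2).
\end{aligned}
\end{equation}

\begin{lemma}[Local limit theorem]\label{lem:llt}
Let $U\subseteq[L/2,2L]$ be an interval of at least $L/2$ integers, possibly with one element removed. Put $V=\operatorname{Var}Y_U$. Then $V\asymp L^3$ and, uniformly in $U$ and in the integer $t$,
\[
 \PP(Y_U=t)=\frac{e^{-(t-\E Y_U)^2/(2V)}+o(1)}{\sqrt{2\pi V}}\ll L^{-3/2}.
\]
\end{lemma}

\begin{proof}
All inclusion probabilities lie between $1/10$ and $1/2$. Hence $V\asymp L^3$, and
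\[
 |\E e^{2\pi i\alpha Y_U}|\le\exp\Bigl(-c_1\sum_{x\in U}\|\alpha x\|^2\Bigr)
\]
with an absolute $c_1>0$, where $\|\cdot\|$ is the distance to the nearest integer. If $|\alpha|\le1/(4L)$, the sum is $\gg L^3\alpha^2$. If $1/(4L)<|\alpha|\le1/2$, then $j=\lceil1/(40|\alpha|)\rceil$ satisfies $j\le L/10+1$ and $\|j\alpha\|\ge1/40$. Pairing $x$ with $x+j$ shows that the sum is then $\gg L$.

In the Fourier inversion formula for $\PP(Y_U=t)$, the second range is therefore exponentially small. In the first range substitute $\alpha=\xi/(2\pi\sqrt V)$. The characteristic function of $(Y_U-\E Y_U)/\sqrt V$ tends to $e^{-\xi^2/2}$ by Lyapunov's theorem, and in this range it is dominated by a fixed Gaussian. Dominated convergence completes the proof.
\end{proof}

\section{The inverse theorem}\label{sec:inverse}

We use the following consequence of the main bound of~\cite{EG72}.

\begin{theorem}[Erd\H{o}s--Graham]\label{thm:EG}
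Let $a_1<\dots<a_k$ be positive integers with greatest common divisor $1$, where $k\ge2$. Then every integer at least $2a_k^2/k$ is a sum of the $a_i$, with repetitions allowed.
\end{theorem}

\begin{lemma}[Small subsums determine all subsums]\label{lem:initial}
For $0<\eta\le1$ there is $K=K(\eta)$ such that the following holds for all large integers $N$. Let $\lambda$ and $\lambda'$ be partitions with the same sum. Suppose that each has all its parts in $[\eta N,2N]$ and a support of size at least $\eta N$. If $\Sig(\lambda)$ and $\Sig(\lambda')$ agree on $[0,KN]$, then they are equal.
\end{lemma}

\begin{proof}
Put $\Lambda=\lceil8/\eta\rceil!$, $K_1=32/\eta$, $K_2=K_1+2\Lambda+1$ and $K=K_2+1$. Assume $N\ge\Lambda$.

\emph{Step 1 (the common divisor).} Let $A\subseteq[\eta N,2N]$ with $|A|\ge\eta N/2$. We claim that $\Sig(A)$ contains every multiple of $\Lambda$ in $[K_1N,KN]$.

Let $h=\lceil K/\eta\rceil$ and $G=\{g\in A:\nu_A(g)\ge h\}$. By Lemma~\ref{lem:distinct}(a) and Roth's theorem, $|G|\ge\eta N/4$ for large $N$. So $d=\gcd G$ is at most $2N/|G|\le8/\eta$, and $d\mid\Lambda$. By Theorem~\ref{thm:EG}, applied to $\{g/d:g\in G\}$, every multiple of $d$ that is at least $8N^2/|G|$ is a sum of elements of $G$. Here $8N^2/|G|\le K_1N$. If such a sum is at most $KN$, it has at most $h$ terms, and Lemma~\ref{lem:distinct}(b) applies.

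\emph{Step 2 (periodicity).} We claim that if $t\in\Sig(\lambda)$ and $K_2N\le t\le\sigma(\lambda)-K_2N$, then both $t+\Lambda$ and $t-\Lambda$ lie in $\Sig(\lambda)$.

Write $\lambda=T\cup T'$ with $\sigma(T)=t$. One of $T,T'$ has a support of size at least $\eta N/2$. By Lemma~\ref{lem:basic}(a) we may assume that it is $T'$. Among any $\Lambda$ integers there is a nonempty block with sum divisible by $\Lambda$. Remove such blocks from $T$, each with at most $\Lambda$ parts, until their total $v$ first reaches $(K_1+1)N$. This is possible because, until then, the rest of $T$ has sum greater than $2\Lambda N$ and so has more than $\Lambda$ parts. Now $\Lambda\mid v$ and $(K_1+1)N\le v\le K_2N$. By Step~1, $v\pm\Lambda\in\Sig(T')$. Hence $t\pm\Lambda=(t-v)+(v\pm\Lambda)\in\Sig(\lambda)$.

\emph{Step 3.} Let $t\in\Sig(\lambda)$ with $KN<t\le\sigma(\lambda)/2$. By Step~2 we can subtract $\Lambda$ repeatedly and reach an element of $\Sig(\lambda)\cap[K_2N,KN]$. This element lies in $\Sig(\lambda')$. Step~2 for $\lambda'$ lets us climb back to $t$, so $t\in\Sig(\lambda')$. The roles of $\lambda$ and $\lambda'$ can be exchanged, and Lemma~\ref{lem:basic}(a) deals with $t>\sigma(\lambda)/2$.
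\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
We may assume $\eps\le1$. Put $N=\lceil2\sqrt n/\eps\rceil$ and $\eta=\eps^2/50$, so that $10\eta N\le\eps\sqrt n/2$.

\emph{Step 1 (truncation).} A reduced partition of $n$ has at most $\eps\sqrt n/2$ parts above $N$. By Lemma~\ref{lem:basic}(b) it has at most $2\eta N$ parts below $\eta N$. Set all these parts aside. Let $\lambda$ be what remains, and let $S$ be its support. Then $\lambda$ is reduced, and it suffices to obtain an irredundant set by deleting at most $8\eta N$ of its parts. If $|S|\le4\eta N$ we delete them all. So assume $|S|>4\eta N$.

\emph{Step 2 (good core).} Take $K=K(\eta)$ from Lemma~\ref{lem:initial}, and put
\[
 h=\lceil K/\eta\rceil,\qquad G=\{g\in S:\nu_S(g)\ge h+2\}.
\]
By Lemma~\ref{lem:distinct}(a), only $o(N)$ parts of $\lambda$ have values outside $G$. Let $P$ be the set of elements of $G$ that are not sums of two or more elements of $G$. Then $P$ is irredundant, and every element of $G$ is a sum of one or more elements of $P$. Mark one part of value $g$ for each $g\in P$. It is enough to show that at most one unmarked part has its value in $G$.

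\emph{Step 3 (merging).} Suppose that $b$ and $b'$ are two such parts. Let $\lambda^-$ be obtained from $\lambda$ by deleting them, and let $\lambda'=\lambda^-\cup\{b+b'\}$. The support $S^-$ of $\lambda^-$ contains $P$ and omits at most two elements of $S$. Hence $\nu_{S^-}(g)\ge h$ for all $g\in P$.

Take a sub-multiset of $\lambda$ with sum $t\le KN$. If it uses $b$ or $b'$, replace each of these by elements of $P$ with the same sum. The resulting multiset has at most $h$ terms, since each is at least $\eta N$. Only values in $P$ can occur in it more often than in $\lambda^-$. So $t\in\Sig(\lambda^-)$ by Lemma~\ref{lem:distinct}(b).

Since $\Sig(\lambda^-)\subseteq\Sig(\lambda')\subseteq\Sig(\lambda)$, the sets $\Sig(\lambda)$ and $\Sig(\lambda')$ agree on $[0,KN]$. By Lemma~\ref{lem:initial} they are equal. But $\lambda'$ has fewer parts than the reduced partition $\lambda$, a contradiction.
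\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:short}]
Let $P$ be an irredundant set with $k$ elements and minimum $m$. Its elements are distinct modulo $m$, so $k\le m$ and $\sigma(P)\ge k^2+k(k-1)/2$. The upper bound now follows from Theorem~\ref{thm:inverse}.

For the lower bound, take the largest $m$ with $\sigma([m,2m-1])+2m\le n$, so that $m\sim\sqrt{2n/3}$. Complete $[m,2m-1]$ to a partition of $n$ with one more part. Every equivalent partition has least part $m$, and therefore contains all of $[m,2m-1]$.
\end{proof}

\section{Almost all represented sets are regular}\label{sec:regular}

Put $m_0=\lceil\mu L\rceil$ and $J=[m_0,2m_0-1]$.

\subsection{Stability}

\begin{lemma}[The extremal weight]\label{lem:weight}
For $0<\eta\le1$ there is $\delta=\delta(\eta)>0$ with the following property. If $C\subseteq\N$ satisfies $|C|\le\min C$ and $|C\setminus J|>\eta L/2$, then $Z(C)\le e^{(I-\delta)L}$.
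\end{lemma}

\begin{proof}
Let $m=\min C$. Since $W$ is decreasing, every set of at most $m$ integers, all at least $m$, has $Z$-value at most $Z_m$. If $|m-m_0|>\eta L/12$, the claim follows from~\eqref{eq:Zm} and the shape of $\phi$.

Otherwise $|[m,2m-1]\setminus J|\le\eta L/6$. So $C$ has at least $\eta L/3$ elements that are at least $2m$, and at least $\eta L/6-1$ of them are at least $2m+\eta L/6$. Move the latter to vacant places in $[m,2m-1]$; there are enough places because $|C|\le m$. Each move increases $\log Z$ by at least $W(2m/L)-W(2m/L+\eta/6)\gg_\eta1$. The final value of $\log Z$ is at most $IL+1$, and the claim follows.
\end{proof}

\begin{proposition}[Stability]\label{prop:stability}
For $0<\eta\le1$ there is $\delta>0$ such that all but at most $e^{(2I-\delta)L}$ reduced partitions of $n$ consist of a subset of $J$ and at most $\eta L$ further parts.
\end{proposition}

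\begin{proof}
Let $\eps\le\eta/10$ be small in terms of $\eta$. Take $s$ from Lemma~\ref{lem:containers}, with $\kappa=\eps^{-2}$ and with $\eps^2$ in place of $\eps$. Let $\lambda$ be a reduced partition of $n$. By Theorem~\ref{thm:inverse}, deleting at most $3\eps L$ parts leaves an irredundant set $P\subseteq[\eps L,L/\eps]$. If $|P|\le s$, then $\lambda$ has at most $\eta L$ parts and is of the required form.

Otherwise let $g_1<\dots<g_s$ be the $s$ smallest elements of $P$, and let $V=[g_s+1,L/\eps]$. Define $H_i$ on $V$ by joining two integers when they are congruent modulo $g_i$. As $P$ is irredundant, $P\cap V$ is independent in each $H_i$. A pair $x<x'$ is an edge of at most $\eps^{-2}$ of these graphs, because the corresponding quotients $(x'-x)/g_i$ are distinct integers in $[1,\eps^{-2}]$. A nonempty set $C\subseteq V$ that is independent in $H_i$ satisfies $|C|\le g_i<\min C$.

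Apply Lemma~\ref{lem:containers} with $N=L/\eps$, for each of the $e^{o(L)}$ choices of $g_1,\dots,g_s$. We obtain one family of at most $e^{2\eps L}$ sets $C$, each empty or satisfying $|C|\le\min C$. Every remaining $\lambda$ has the form $Q\cup X$, where $Q$ is a subset of one of these sets $C$ and $X$ has at most $5\eps L$ parts.

If $|C\setminus J|\le\eta L/2$, then $\lambda$ is of the required form. By \eqref{eq:family} and Lemmas~\ref{lem:weight} and~\ref{lem:basic}(c), the number of other $\lambda$ is at most
\[
 \exp\bigl((2I-\delta(\eta)+O(\eps\log(1/\eps)))L\bigr).
\]
This suffices when $\eps$ is small enough.
\end{proof}

\subsection{Regularity}
Let $0<\theta\le1/100$. A set represented by a partition of $n$ is \emph{$\theta$-regular} if its least positive element $m$ satisfies $|m-\mu L|\le\theta L$ and the set contains $[(2+\theta)m,\ n-(2+\theta)m]$.

\begin{proposition}[Regularity]\label{prop:regular}
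For each such $\theta$ there is $\delta>0$ such that all but at most $e^{(2I-\delta)L}$ of the sets represented by partitions of $n$ are $\theta$-regular.
\end{proposition}

\begin{proof}
Put $\vartheta=\theta/6$ and $M=(2+\vartheta)m_0$. Let $R$ consist of those $x\in J$ whose least nonnegative residue modulo $10^4$ is below $100$ or is divisible by $100$. Every integer is congruent to the sum of two such residues. There are $199$ of them, so
\[
 \sigma(R)=(0.0199\cdot\tfrac32\mu^2+o(1))L^2<n/10 .
\]
For an integer $1\le a\le(1-2\vartheta)m_0$, an \emph{$a$-block with centre $b$} is a subset of $J$ of the form
\[
\begin{array}{lll}
 \{b-a,\,b,\,b+a\}&\text{with } b\ge\tfrac54m_0,&\text{if } a\le m_0/4,\\[2pt]
 \{b-a,\,b\}&\text{with } b\ge(2-\vartheta)m_0,&\text{if } a>m_0/4 .
\end{array}
\]
Call $P\subseteq J$ \emph{typical} if it satisfies the following conditions.
\begin{enumerate}[label=\textup{(T\arabic*)}]
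\item $\sigma(P)\ge0.9n$.
\item Every $t\in[M,(4-\vartheta)m_0]$ is the sum of at least three two-element subsets of $P\cap R$.
\item For every $a\in[1,(1-2\vartheta)m_0]$, the set $P$ contains two disjoint $a$-blocks.
\end{enumerate}

\emph{Step 1 (reduction to typical sets).} Consider the random subset $\mathbf J$ of $J$. Its expected sum is $n+O(L)$ by~\eqref{eq:moments}. By Hoeffding's inequality, (T1) fails with probability exponentially small in $L$. For each $t$ in (T2), the set $R$ contains $\gg_\theta L$ disjoint pairs with sum $t$. For each $a$ in (T3), the set $J$ contains $\gg_\theta L$ disjoint $a$-blocks. These disjoint sets lie in $\mathbf J$ independently, each with probability at least $6^{-3}$. So $\mathbf J$ is typical with probability at least $1-e^{-\delta'L}$, for some $\delta'=\delta'(\theta)>0$.

By~\eqref{eq:family}, there are $O(e^{(2I-\delta')L})$ atypical sets with sum at most $n$. Choose $\eta$ so small that Lemma~\ref{lem:basic}(c) allows at most $e^{\delta'L/2}$ choices for $\eta L$ further parts. By Proposition~\ref{prop:stability}, all but $e^{(2I-\delta)L}$ reduced partitions of $n$ then contain a typical set, for a suitable $\delta>0$. Every represented set comes from a reduced partition. So it remains to show that $\Sig(\lambda)$ is $\theta$-regular whenever $\lambda$ is reduced and contains a typical set $P$.

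\emph{Step 2 (the middle is full).} Let $P^-$ be obtained from $P$ by deleting at most two elements. We claim that every partition of $n$ containing $P^-$ has all of $[M,n-M]$ among its subsums.

By (T2), $\Sig(P^-\cap R)$ contains the interval $[M,(4-\vartheta)m_0]$, which has more than $1.9m_0$ elements. Adjoining a part $b$ extends an interval of at least $b$ subsums by $b$ to the right. The set $P^-\setminus R$ has sum at least $0.7n$, while the elements of $J$ above $1.9m_0$ have sum less than $0.6n$. So $P^-\setminus R$ has an element at most $1.9m_0$, and we adjoin it first. The interval now has more than $2m_0$ elements, and we can adjoin the rest of $P^-\setminus R$. Hence $[M,n/2]\subseteq\Sig(P^-)$, and Lemma~\ref{lem:basic}(a) gives the claim.

\emph{Step 3 (there is no small part).} Suppose that $\lambda$ has a part $a\le(1-2\vartheta)m_0$. Let $b,b'\in P$ be the centres of two disjoint $a$-blocks in $P$, and let $\lambda'$ be obtained by merging $b$ and $b'$.

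Let $T\subseteq\lambda$ have sum less than $M$, and suppose that $T$ uses the part $b$. Since $M-b<m_0$, it uses no other part from $J$. If $T$ does not use the part $a$, replace $b$ by $b-a$ and $a$. If it does, then $a+b<M$, which forces $a\le m_0/4$; in this case replace $a$ and $b$ by $b+a\in P$. Either way we obtain a representation of $\sigma(T)$ that avoids $b$ and $b'$. The same argument applies to $b'$.

Thus $\Sig(\lambda)$ and $\Sig(\lambda')$ agree below $M$, and by symmetry they agree above $n-M$. By Step~2, both contain $[M,n-M]$. So $\lambda'$ is equivalent to $\lambda$, which is impossible because $\lambda$ is reduced.

\emph{Step 4.} The least part $m$ of $\lambda$ exceeds $(1-2\vartheta)m_0$ by Step~3, and it is at most $\lceil M\rceil/2$ by (T2). Hence $|m-\mu L|\le\theta L$ and $M\le(2+\theta)m$. By Step~2, $\Sig(\lambda)$ is $\theta$-regular.
\end{proof}

\section{Asymptotics}\label{sec:asymp}

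We treat $\hat p$ and $\hat q$ together, as cases (p) and (q). In case (p), a hole $d$ of $B$ is called \emph{cheap} if $d/2\in B$. In case (q), no hole is cheap. Put $y_d=y$ for a cheap hole and $y_d=y^2$ for any other hole.

\subsection{The holes of a random set}
For $k\ge0$ let $\Pi_k$ be the product of $1+y_d$ over the holes $d\le k$ of $\bB$, and put $\Omega_k=\E[\one_{0\in\bB}\Pi_k]$. The sequence $\Omega_k$ is nondecreasing. Its limit $\Omega$ is the expectation that appears in $C_p$ or in $C_q$, according to the case.

\begin{lemma}[Late holes are rare]\label{lem:holes}
There is an absolute constant $\delta_1>0$ such that
\[
 \E\bigl[\one_{0\in\bB}\,\one_{k\text{ is a hole of }\bB}\;\Pi_k\bigr]\ll e^{-\delta_1k}.
\]
Consequently $0<\Omega<\infty$.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. Write $\rho=y/(1+y)$, so that $1-\rho=u^{-2}$ and $\rho<1/2$. Let $\mathcal M=[0,k]\setminus(\bB+\bB)$. A hole $d\le k$ outside $\mathcal M$ equals $2b$, where $b\in\bB$ is not the middle term of any progression in $\bB$. These elements $b$ form a progression-free set, so there are at most $r_3(k+1)$ of them. Hence $\Pi_k\le e^{o(k)}u^{|\mathcal M|}$, and it suffices to prove the bound with $u^{|\mathcal M|}$ in place of $\Pi_k$.

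\emph{Outcomes with $|\mathcal M|\le k/10$.} The probability that $k$ is a hole is $(1-\rho^2)^{\lceil k/2\rceil}\le0.951^k$. Since $u^{1/10}\le1.02$, these outcomes contribute at most $0.98^k$.

\emph{Outcomes with $|\mathcal M|>k/10$ and $0\in\bB$.} Let $\eps$ be a small absolute constant, and take $s$ from Lemma~\ref{lem:containers} with $\kappa=1$. Let $d_1>\dots>d_s=\ell$ be the $s$ largest elements of $\mathcal M$, so that $\ell\ge k/10-s$. Let $H_i$ be the matching on $[0,k]$ that joins distinct integers with sum $d_i$. These matchings are edge-disjoint, and $\bB\cap[0,k]$ is independent in each of them. So there is a container $C$ for which $X=(\bB\cap[0,k])\setminus C$ has at most $\eps(k+1)$ elements. The number of choices for $(d_1,\dots,d_s,C,X)$ is $e^{O(\eps\log(1/\eps))k}$. Fix one of them.

The set $C$ is independent in some $H_i$, so $\overline C=[0,k]\setminus C$ has at least $d_i/2\ge\ell/2$ elements. As $0\in\bB$, the sets $\mathcal M$ and $\bB$ are disjoint. Therefore
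\[
 |\mathcal M|\le s+\ell-|\bB\cap C\cap[0,\ell]| .
\]
Put $\zeta=1-\rho+\rho/u<1$. The event $\bB\cap\overline C=X$ has probability at most $u^{-2|\overline C|}$ and is independent of $\bB\cap C$. So our choice contributes at most
\[
 u^{s+\ell}\,u^{-2|\overline C|}\,\zeta^{|C\cap[0,\ell]|}.
\]
If $|C\cap[0,\ell]|\ge\ell/4$, this is at most $u^s\zeta^{\ell/4}$. Otherwise $|\overline C|\ge3\ell/4$, and it is at most $u^{s-\ell/2}$. Both bounds decay exponentially in $k$, at a rate that does not depend on $\eps$. Taking $\eps$ small enough proves the estimate.

By the Borel--Cantelli lemma, $\bB$ almost surely has a largest hole. Summing the estimate over its possible values $k$ gives $\Omega<\infty$. Finally, $\Omega\ge\rho>0$.
\end{proof}

\subsection{Codes}
Fix a small absolute constant $0<\theta\le1/100$, to be specified below. A \emph{code} is a triple $(m,B,D)$ such that
\[
 |m-\mu L|\le\theta L,\qquad 0\in B\subseteq[0,m-1],\qquad D\subseteq[0,\theta m]\text{ is a set of holes of }B .
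\]
Its \emph{depth} is the largest hole of $B$ in $[0,\theta m]$; this exists because $0$ is always a hole. Its \emph{base partition} has a part $m+b$ for each $b\in B$, and one further part for each $d\in D$. This further part is $m+d/2$ if $d$ is cheap, and $2m+d$ otherwise. The \emph{slack} $z$ of the code is $n$ minus the sum of the base partition.

A code is \emph{admissible} if
\[
 z\in\{0\}\cup(m+B)\cup[2m,n]\quad\text{in case (p)},\qquad z\in\{0\}\cup[2m,n]\quad\text{in case (q)}.
\]
An admissible code of depth $k$ is \emph{exceptional} if $z\in\{0\}\cup[m,m+k]\cup[2m,2m+k]$. Let $\mathcal N$ be the number of admissible codes, and let $\mathcal N'$ be the number of exceptional ones.

\begin{lemma}[Encoding]\label{lem:codes}
Let $f(n)$ denote $\hat p(n)$ in case \textup{(p)} and $\hat q(n)$ in case \textup{(q)}. Then
\[
 \mathcal N-\mathcal N'\le f(n)\le\mathcal N+o(e^{2IL}).
\]
\end{lemma}

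\begin{proof}
Let $\lambda$ be a partition of $n$, with distinct parts in case (q), whose least part $m$ satisfies $|m-\mu L|\le\theta L$. We attach a code to the set $\Sig=\Sig(\lambda)$. Define $B$ by $m+B=\Sig\cap[m,2m-1]$, and let $D$ be the set of holes $d\le\theta m$ of $B$ with $2m+d\in\Sig$. Then $m+B$ is the set of values of the parts below $2m$. A subsum below $3m$ has at most two terms. Hence, for a hole $d\le\theta m$,
\begin{equation}\label{eq:hole}
 d\in D\iff 2m+d\text{ is a part of }\lambda,\text{ or }m+d/2\text{ is a repeated part of }\lambda .
\end{equation}

This code is admissible. Indeed, by~\eqref{eq:hole}, $\lambda$ arises from the base partition by operations of two kinds. One is to add a part that is at least $2m$ or, in case (p) only, lies in $m+B$. The other, in case (p) only, is to replace the extra part $m+d/2$ of a cheap hole by $2m+d$; this raises the sum by $m+d/2\in m+B$. If no operation is used, then $z=0$. If one is used, then $z$ is of the allowed form. If two or more are used, then $z\ge2m$.

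The code determines $\Sig\cap[0,(2+\theta)m]$, so it determines $\Sig$ when $\Sig$ is $\theta$-regular. Proposition~\ref{prop:regular} now gives the upper bound.

Conversely, take an admissible code that is not exceptional, and add the part $z$ to its base partition. This gives a partition of $n$, and its parts are distinct in case (q). For every hole $d\le\theta m$, the new part differs from both $2m+d$ and $m+d/2$. By~\eqref{eq:hole}, the set represented has the code we started from. This gives the lower bound.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:typical}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1 (a counting formula).} Fix $m$, an integer $k\le\theta m$, the set $B_0=B\cap[0,k]$, and a set $D\subseteq[0,k]$ of holes. The holes in $[0,k]$, and which of them are cheap, depend only on $B_0$. Let $\sigma_0$ be the sum of the base parts that come from $B_0$ and $D$. The other base parts form an arbitrary subset of $U=[m+k+1,2m-1]$. By~\eqref{eq:exact}, the number of codes with these data and with slack $z$ is
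\begin{equation}\label{eq:count}
 e^{IL}Z_m\,\omega\,e^{-z/L}\,\PP(Y_U=n-\sigma_0-z),\qquad\text{where}\quad\omega=\frac{e^{-\sigma_0/L}}{Z([m,m+k])}.
\end{equation}
Lemma~\ref{lem:llt} applies to $U$. We compare $\omega$ with
\[
 \omega_0=\frac{y^{|B_0|}}{(1+y)^{k+1}}\prod_{d\in D}y_d=\PP\bigl(\bB\cap[0,k]=B_0\bigr)\prod_{d\in D}y_d .
\]
For $0\le j\le k$ we have $e^{-(m+j)/L}=ye^{O(\theta)}$ and $e^{-(2m+j)/L}=y^2e^{O(\theta)}$. Hence $\omega=e^{O(\theta(k+1))}\omega_0$, with an absolute implied constant. Summing $\omega_0$ over $D$ gives the probability of $B_0$ times the corresponding value of $\Pi_k$.

\emph{Step 2 (deep and exceptional codes).} By Lemma~\ref{lem:holes}, we can fix $\theta$ so small that the following holds. The sum of $\omega$ over all $(B_0,D)$ for which $k$ is a hole of $B_0$ is $O(e^{-\delta_1k/2})$. Moreover,
\[
 \sum_{z\ge0}e^{-z/L}\,\PP(Y_U=n-\sigma_0-z)\ll L^{-1/2},\qquad\sum_{|m-\mu L|\le\theta L}Z_m\ll L^{1/2}e^{IL},
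\]
by Lemma~\ref{lem:llt} and~\eqref{eq:gauss}. Summing~\eqref{eq:count} over all depths from $k$ onwards, we obtain
\begin{equation}\label{eq:tail}
 \#\{\text{admissible codes of depth at least }k\}\ll e^{2IL-\delta_1k/2},
\end{equation}
uniformly in $k$.

For fixed $k$, an exceptional code of depth at most $k$ has one of $O(k+1)$ slacks, once $m$ is given. So~\eqref{eq:count} bounds the number of such codes by $O_k(e^{2IL}/L)$. Together with~\eqref{eq:tail}, this shows that $\mathcal N'=o(e^{2IL})$.

\emph{Step 3 (the main term).} Fix $k$, and let $\mathcal N_k$ be the number of admissible codes with $D\subseteq[0,k]$. There are finitely many pairs $(B_0,D)$, and we fix one. Write $m=\mu L+\tau\sqrt L$, and suppose first that $\tau$ is bounded. Then $\omega\to\omega_0$ and $\sigma_0=O_k(L)$. Since $W(\mu)-W(2\mu)=\log u$, formula~\eqref{eq:Zm} gives
\[
 Z_m\sim\sqrt u\;e^{IL-\gamma\tau^2/2}.
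\]
By~\eqref{eq:moments},
\[
 \E Y_U=n+\mu\gamma\tau L^{3/2}+O(L),\qquad\operatorname{Var}Y_U\sim vL^3,\qquad\text{where } v=2I-\mu^2\gamma .
\]
So Lemma~\ref{lem:llt} gives, for $t=n+O(L)$,
\begin{equation}\label{eq:local}
 \PP(Y_U=t)\sim(2\pi vL^3)^{-1/2}\,e^{-\mu^2\gamma^2\tau^2/(2v)} .
\end{equation}
The same formula holds if one element is removed from $U$.

We now sum over the admissible slacks. The values $z=0$ and $z\le m+k$ are negligible, as in Step~2. For $z\ge2m$ we use~\eqref{eq:count}, and the factors $e^{-z/L}$ add up to $(y^2+o(1))L$.

In case (p) we must also count the codes with $z\in U$ and $z-m\in B$. For these, the base parts in $U\setminus\{z\}$ that come from $B$ have sum $n-\sigma_0-2z$. By~\eqref{eq:exact}, the factor $e^{-z/L}$ in~\eqref{eq:count} is then replaced by $e^{-2z/L}/(1+e^{-z/L})$, and the probability again satisfies~\eqref{eq:local}. These factors add up to $(1+o(1))L$ times
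\[
 \int_\mu^{2\mu}\frac{e^{-2t}}{1+e^{-t}}\,dt=y-y^2-\log u .
\]
The total factor is therefore $(r+o(1))L$, where $r=y-\log u$ in case (p) and $r=y^2$ in case (q).

It remains to sum over $m$. Large $z/L$ and large $|\tau|$ are controlled by the bound $O(L^{-3/2})$ of Lemma~\ref{lem:llt} and by~\eqref{eq:gauss}. So dominated convergence applies. The number of admissible codes with the given $(B_0,D)$, divided by $e^{2IL}$, tends to
\[
 \omega_0\,r\sqrt{\frac u{2\pi v}}\int_{-\infty}^\infty\exp\Bigl(-\frac{\gamma\tau^2}2-\frac{\mu^2\gamma^2\tau^2}{2v}\Bigr)d\tau
 =\omega_0\,r\sqrt{\frac u{\gamma(v+\mu^2\gamma)}}=\omega_0\,r\sqrt{\frac u{2I\gamma}} .
\]
Summing over $(B_0,D)$ gives $e^{-2IL}\mathcal N_k\to r\sqrt{u/(2I\gamma)}\;\Omega_k$.

\emph{Step 4.} By~\eqref{eq:tail}, $0\le\mathcal N-\mathcal N_k\ll e^{2IL-\delta_1k/2}$. Letting first $n$ and then $k$ tend to infinity, we get
\[
 e^{-2IL}\mathcal N\to r\sqrt{u/(2I\gamma)}\;\Omega .
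\]
This limit is $C_p$ in case (p) and $C_q$ in case (q). It is positive and finite by Lemma~\ref{lem:holes}. Since $\mathcal N'=o(e^{2IL})$ and $2IL=c\sqrt n$, the theorem follows from Lemma~\ref{lem:codes}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
A $\theta$-regular set whose code has depth less than $k$ contains $[2m+k,(2+\theta)m]$. By regularity and symmetry it then contains $[2m+k,n-2m-k]$. Distinct $\theta$-regular sets have distinct admissible codes. So the first assertion follows from~\eqref{eq:tail}, Proposition~\ref{prop:regular} and Theorem~\ref{thm:main}. The second follows from Proposition~\ref{prop:regular}, applied with a value of $\theta$ that is small in terms of $\eps$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{problem}
Evaluate $C_p$ and $C_q$ numerically, and find the size of the error term in Theorem~\ref{thm:main}. Our proof expresses the constants as monotone limits of finite sums, but we have not made the constants in Lemma~\ref{lem:holes} explicit.
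\end{problem}

\begin{problem}
Is the largest number of parts of a reduced partition of $n$ equal to $\sqrt{2n/3}+O(1)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Al87} N.~Alon, \emph{Subset sums}, J. Number Theory \textbf{27} (1987), 196--205.

\bibitem{Av99} J.-C.~Aval, \emph{On sets represented by partitions}, European J. Combin. \textbf{20} (1999), 317--320.

\bibitem{CE90} P.~J.~Cameron and P.~Erd\H{o}s, \emph{On the number of sets of integers with various properties}, Number Theory (Banff, 1988), de Gruyter, 1990, 61--79.

\bibitem{DEN99} M.~Del\'eglise, P.~Erd\H{o}s and J.-L.~Nicolas, \emph{Sur les ensembles repr\'esent\'es par les partitions d'un entier $n$}, Discrete Math. \textbf{200} (1999), 27--48.

\bibitem{Di88} J.~Dixmier, \emph{Sur les sous-sommes d'une partition}, M\'em. Soc. Math. France \textbf{35} (1988).

\bibitem{EG72} P.~Erd\H{o}s and R.~L.~Graham, \emph{On a linear diophantine problem of Frobenius}, Acta Arith. \textbf{21} (1972), 399--408.

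\bibitem{ENS89} P.~Erd\H{o}s, J.-L.~Nicolas and A.~S\'ark\"ozy, \emph{On the number of partitions of $n$ without a given subsum, I}, Discrete Math. \textbf{75} (1989), 155--166.

\bibitem{ES83} P.~Erd\H{o}s and M.~Szalay, \emph{On some problems of J.~D\'enes and P.~Tur\'an}, Studies in Pure Mathematics, Birkh\"auser, 1983, 187--212.

\bibitem{Gr04} B.~Green, \emph{The Cameron--Erd\H{o}s conjecture}, Bull. London Math. Soc. \textbf{36} (2004), 769--778.

\bibitem{GM16} B.~Green and R.~Morris, \emph{Counting sets with small sumset and applications}, Combinatorica \textbf{36} (2016), 129--159.

\bibitem{KW82} D.~J.~Kleitman and K.~J.~Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{Ma26} M.~Matijasevick, \emph{Forbidden subset sums in a linear range: an inverse theorem and the Erd\H{o}s--Graham irregularity problem}, arXiv preprint, November 2026.

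\bibitem{NS97} J.-L.~Nicolas and A.~S\'ark\"ozy, \emph{On two partition problems}, Acta Math. Hungar. \textbf{77} (1997), 95--121.

\bibitem{Ro53} K.~F.~Roth, \emph{On certain sets of integers}, J. London Math. Soc. \textbf{28} (1953), 104--109.

\bibitem{Sa03} A.~A.~Sapozhenko, \emph{The Cameron--Erd\H{o}s conjecture}, Dokl. Akad. Nauk \textbf{393} (2003), 749--752.

\bibitem{Zh13} A.~Zhai, \emph{Fibonacci-like growth of numerical semigroups of a given genus}, Semigroup Forum \textbf{86} (2013), 634--662.

\end{thebibliography}

\end{document}
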